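\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\GDC}{\mathsf{GDC}}
\newcommand{\GBI}{\mathsf{GBI}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BIm}{\mathsf{BI}^{\mathit{mon}}}
\newcommand{\BIi}{\mathsf{BI}^{\mathit{ind}}}
\newcommand{\WBI}{\mathsf{WBI}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\nil}{\langle\rangle}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Site}{\mathcal{C}}
\newcommand{\Topos}{\mathcal{E}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\VK}{V(\mathit{Kl})}
\newcommand{\ap}{\mathrel{\#}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\noindent{\sc Proof:}~}{\hfill\rule{6pt}{6pt}\vskip 5pt}

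\title{On the exact range of generalised choice and bar induction principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalised dependent choice $\GDC_{AB}$ and generalised bar induction $\GBI_{AB}$ of Brede and Herbelin were known to capture standard principles when $A$ is $\N$ or $B$ is the type $\Bool$ of Booleans, and to be classically inconsistent in general. We determine how far they extend in intuitionistic higher-order arithmetic. For inhabited $B$:
\begin{itemize}
\item each scheme implies that $A$ has decidable equality, and this restriction suffices for consistency: in one topos, both hold for \emph{all} such $A$ and \emph{all} $B$, with parameters allowed;
\item for infinite $A$ and $B$, $\GDC_{AB}$ is equivalent to dependent choice on $B$ together with the existence of a bijection between $A$ and $\N$;
\item for $A=\Bool^\N$ and $B=\N$, both schemes are refutable without classical logic, already on a decidable predicate.
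\end{itemize}
The topos validates dependent choice, monotone bar induction, and the countability of all types with decidable equality. Bauer and Swan had obtained this countability for types without parameters.

We also give a dual analysis of $\GBI_{AB}$, exact under the constant domain principle, reduce finite codomains to $\Bool$, and disprove the conjecture that the dual of countable choice implies bar induction on $\N$.
\end{abstract}

\section{Introduction}

\subsection{The limits of a common generalisation of dependent choice and the Boolean Prime Filter Theorem}

Consider a constraint $T$ on the finite approximations of functions from $A$ to $B$. One way to meet it is to keep extending an approximation, one requested argument at a time, without ever violating $T$. Another is to exhibit a total function whose approximations all satisfy $T$. The scheme $\GDC_{AB}$ of Brede and Herbelin~\cite{BH} says that the first is enough for the second. Its dual $\GBI_{AB}$ says that, if every function has an approximation in $T$, then a well-founded sequence of queries always reaches one.

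The main results of~\cite{BH} identify two families of instances. For $A=\N$, one gets dependent choice and bar induction. For $B=\Bool$, one gets forms of the Boolean Prime Filter Theorem and of the completeness theorem. Outside these families the schemes can fail: the constraint of being injective refutes them classically for $A=\Bool^\N$ and $B=\N$. The errata to~\cite{BH}, crediting Forster, add that this requires classical logic. An injection from $\Bool^\N$ to $\N$ is indeed intuitionistically consistent, by a result of Bauer~\cite{Bauer}.

Later, Herbelin and Koleilat~\cite{HK} avoided the inconsistency by asking for a maximal partial function instead of a total one, and Baillon et al.~\cite{Zoo} related this circle of ideas to continuity in type theory. We are concerned with the original schemes, and with two questions: what is the strength of their other instances, and on which range can they consistently be assumed?

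The answer to the first question is that infinite codomains yield no new choice principle: for infinite $A$ and $B$, $\GDC_{AB}$ makes $A$ countable and is then dependent choice (Theorem~\ref{thm:gdc}). The answer to the second is that both schemes can be assumed on all \emph{discrete} domains, i.e.\ those with decidable equality, and on no others (Theorem~\ref{thm:main}).

\subsection{Countability of discrete types}

These answers are compatible only if it is consistent that all discrete types are countable. McCarty~\cite{McC86} showed that discrete sets are subcountable in number realisability. Bauer and Swan~\cite{BS} showed that each discrete object of the function realisability topos is countable. They also observed that this fails for families of objects, since it would give Kripke's schema, which together with Markov's principle implies excluded middle.

Families cannot be ignored here, as the types of~\cite{BH} include subsets defined with parameters. We therefore need a model of another kind, and we obtain it by taking sheaves on a category of locales and open maps \emph{inside} number realisability. Sheaves on categories of spaces are a standard way to model choice sequences, see Fourman~\cite{Fourman} and van der Hoeven and Moerdijk~\cite{HM}. Over a classical base they always contain large discrete objects, namely the constant ones. Over a realisability base, we show that they need not. We know of no earlier model in which all discrete types with parameters are countable.

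\subsection{Methodology and summary}

We treat choice and bar induction separately, because their intuitionistic behaviours differ. Sections~\ref{sec:schemes} and~\ref{sec:strength} analyse the instances and address two conjectures of~\cite{BH}. Section~\ref{sec:model} builds the model. The results are collected in Table~\ref{tab:summary}. Two of them keep a side condition, in Theorems~\ref{thm:gbi} and~\ref{thm:finite}; we return to these in Section~\ref{sec:questions}.

\begin{table}[t]
\caption{Summary of results ($B$ inhabited)}\label{tab:summary}
\renewcommand*{\arraystretch}{1.4}
\centering
\begin{tabular}{|p{1.05cm}|p{3.0cm}|p{3.3cm}|}
\hline
{\it ref.} & {\it ill-foundedness-style} & {\it well-foundedness-style}\\
\hline
& \multicolumn{2}{c|}{\em arbitrary $A$ and $B$}\\
Prop.~\ref{prop:discrete} & $\GDC_{AB}\imp A$ discrete & $\GBI_{AB}\imp A$ discrete\\
Th.~\ref{thm:main} & the converse is consistent & the converse is consistent\\
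\hline
& \multicolumn{2}{c|}{\em $A=\Bool^\N$ and $B=\N$}\\
Th.~\ref{thm:cantor} & refutable & refutable\\
\hline
& \multicolumn{2}{c|}{\em $A$ and $B$ infinite, in the sense of each theorem}\\
Th.~\ref{thm:gdc}, \ref{thm:gbi} & $\GDC_{AB}$ = $\DC_B$ and $A\cong\N$ & under $\CD_B$, $\GBI_{AB}$ = $\BIm_B$ and $A$ discrete, weakly countable\\
\hline
& \multicolumn{2}{c|}{\em $B$ finite with at least two elements}\\
Th.~\ref{thm:finite} & $\GDC_{AB}$ = $\GDC_{A\Bool}$ when $A\times\Bool\cong A$ & $\GBI_{AB}$ = $\GBI_{A\Bool}$\\
\hline
& \multicolumn{2}{c|}{\em dual of countable choice}\\
Th.~\ref{thm:wbi} & & $\WBI_\N\not\imp\BIm_\N$\\
\hline
\end{tabular}
\end{table}

\section{Generalised dependent choice and bar induction on arbitrary domains}
\label{sec:schemes}

\subsection{Metatheory}

We work in intuitionistic higher-order arithmetic with subset types, extensionality and unique choice, i.e.\ in the logic of a topos with natural numbers. Functions are thus interchangeable with total functional relations. Types may depend on parameters. Throughout, $B$ is inhabited, with a default element $b_0$.

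We write $A^*$ for the finite sequences over $A$, $\nil$ for the empty one, $u\star a$ for extension by an element, $u@v$ for concatenation and $|u|$ for length. A type $A$ is:
\begin{itemize}
\item \emph{discrete} if $a=a'\lor a\neq a'$ for all $a,a'\in A$;
\item \emph{finite} if it is in bijection with some $\{0,\dots,k-1\}$;
\item \emph{infinite} if for each $u\in A^*$ there is an $a\in A$ not in $u$;
\item \emph{countable} if $A+1$ is an image of $\N$;
\item \emph{subcountable} if it is an image of a subset of $\N$.
\end{itemize}

\subsection{The schemes}

Sequences $v\in(A\times B)^*$ are ordered by inclusion $\subseteq$ of their sets of entries, and $\dom(v)$ is the set of their first components. For $\alpha:A\to B$, $v\prec\alpha$ means that $\alpha(a)=b$ for all $(a,b)\in v$. For a predicate $T$ on $(A\times B)^*$, $v\in\dn T$ means that all $v'\subseteq v$ are in $T$, and $v\in\up T$ that some $v'\subseteq v$ is in $T$.

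A \emph{strategy} is a predicate $X$ such that $\nil\in X$ and
$$\forall v\in X\;\forall a\notin\dom(v)\;\exists b\;(v\star(a,b)\in X).$$
We call $v$ \emph{simple} if its first components are pairwise distinct. The simple members of a strategy again form a strategy. Dually, $I_T$ is the least predicate $X\supseteq\up T$ such that
$$\exists a\notin\dom(v)\;\forall b\;(v\star(a,b)\in X)\;\imp\;v\in X.$$
Table~\ref{tab:defs} gives the definitions of~\cite{BH}, with the coinductive one unfolded in terms of strategies. Both schemes are quantified over all $T$.

\begin{table}[t]
\caption{Dual concepts and dual schemes}\label{tab:defs}
\renewcommand*{\arraystretch}{1.4}
\centering
\begin{tabular}{|p{3.9cm}|p{3.9cm}|}
\hline
{\it ill-foundedness-style} & {\it well-foundedness-style}\\
\hline
$T$ is approximable & $T$ is inductively barred\\
some strategy is included in $\dn T$ & $\nil\in I_T$\\
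\hline
$T$ has a choice function & $T$ is barred\\
$\exists\alpha\,\forall v\,(v\prec\alpha\imp v\in T)$ & $\forall\alpha\,\exists v\,(v\prec\alpha\land v\in T)$\\
\hline
$\GDC_{AB}$ & $\GBI_{AB}$\\
every approximable $T$ has a choice function & every barred $T$ is inductively barred\\
\hline
\end{tabular}
\end{table}

We also need the sequential principles, where $\alpha_{|n}$ is the prefix of length $n$ of $\alpha\in B^\N$. A predicate $S$ on $B^*$ is a \emph{spread} if $\nil\in S$ and each $u\in S$ has an extension $u\star b\in S$. The scheme $\DC_B$ says that every spread contains all the prefixes of some $\alpha$.

A predicate $T$ on $B^*$ is \emph{monotone} if $u\in T$ implies $u\star b\in T$, and \emph{hereditary} if $\forall b\,(u\star b\in T)$ implies $u\in T$. It is \emph{barred} if $\forall\alpha\,\exists n\,(\alpha_{|n}\in T)$. We write $H_T$ for the least hereditary predicate containing $T$. The scheme $\BIi_B$ says that $\nil\in H_T$ for all barred $T$, and $\BIm_B$ is its restriction to monotone $T$.

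The following is essentially Theorem~5 of~\cite{BH}, as corrected in the errata. We recall the argument.

\begin{prop}\label{prop:nat}
$\GDC_{\N B}$ is equivalent to $\DC_B$, and $\GBI_{\N B}$ is equivalent to $\BIm_B$.
\end{prop}

\begin{pf}
For $u\in B^*$, let $\ord(u)$ list the pairs $(i,u(i))$ for $i<|u|$. If $X\subseteq\dn T$ is a strategy, then $\{u\mid\ord(u)\in X\}$ is a spread, whose branches are choice functions for $T$. Conversely, for a spread $S$, let $v\in T$ mean that $v\subseteq\ord(u)$ for some $u$ all of whose prefixes are in $S$. Then $T=\dn T$ is a strategy, whose choice functions are branches of $S$.

If $T$ on $(\N\times B)^*$ is barred, then $T'=\{u\mid\ord(u)\in\up T\}$ is monotone and barred, and $u\in H_{T'}$ implies $\ord(u)\in I_T$ by induction. Conversely, let $T$ on $B^*$ be monotone and barred. Then $T'=\{v\mid\exists u\in T\,(\ord(u)\subseteq v)\}$ is barred. By induction on $v\in I_{T'}$, every $u$ with $v\subseteq\ord(u)$ is in $H_T$. Indeed, if the query at $v$ is $n$, the induction hypothesis covers all extensions of $u$ of length greater than $n$, and we descend to $u$ by heredity.
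\end{pf}

\subsection{Decidability of equality on the domain}

\begin{prop}\label{prop:meet}
If $T$ is inductively barred, every strategy meets $\up T$.
\end{prop}

\begin{pf}
By induction on $v\in I_T$, if $v$ is in the strategy, then the strategy meets $\up T$. At a query, follow its answer.
\end{pf}

\begin{prop}\label{prop:discrete}
Each of $\GDC_{AB}$ and $\GBI_{AB}$ implies that $A$ is discrete.
\end{prop}

\begin{pf}
The simple sequences form a strategy. Equality is decidable on the domain of a simple sequence, by comparing positions. So the predicate ``equality is decidable on $\dom(v)$'' is approximable. Given a choice function $\alpha$ for it, the sequence $\langle(a,\alpha(a)),(a',\alpha(a'))\rangle$ decides $a=a'$.

Dually, for given $a$ and $a'$, the predicate ``$a,a'\in\dom(v)$'' is barred. If it is inductively barred, then it holds of a simple sequence by Prop.~\ref{prop:meet}.
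\end{pf}

\begin{prop}\label{prop:guard}
Let $A$ be discrete. If $v\in I_T$ and $v\subseteq v'$, then $v'\in I_T$. Moreover, for any $a$, if $v\star(a,b)\in I_T$ for all $b$, then $v\in I_T$.
\end{prop}

\begin{pf}
The first claim is by induction on $v\in I_T$. At a query $a$, if $v'$ contains some $(a,b)$, use the hypothesis for $v\star(a,b)\subseteq v'$. Otherwise, make the same query at $v'$. For the second claim, either $a\notin\dom(v)$, or $v\star(a,b)\subseteq v$ for some $b$.
\end{pf}

\subsection{An intuitionistic refutation on Cantor space}

To dispense with classical logic, we replace injectivity by a constraint under which a choice function has to reveal a diagonal sequence.

\begin{theorem}\label{thm:cantor}
There is a decidable predicate $K$ on $(\Bool^\N\times\N)^*$ such that $K$ is barred and its complement is approximable. Consequently, $\GDC_{\Bool^\N\N}$ and $\GBI_{\Bool^\N\N}$ are both intuitionistically refutable.
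\end{theorem}

\begin{pf}
Identify the codomain $\N$ with the non-empty finite sequences of Booleans. Let $m(v)$ be the greatest length of a second component of $v$. Put $v\in K$ if $v$ has entries $(f,s)$ and $(f',s')$, possibly the same, such that one of the following holds:
\begin{enumerate}
\item the last element of $s$ differs from $f(|s|-1)$;
\item neither of $s$ and $s'$ is a prefix of the other;
\item $|s|=|s'|$ and $f(k)\neq f'(k)$ for some $k<m(v)$.
\end{enumerate}
This is decidable, and $K=\up K$. The sequences $\langle(f_i,s_i)\rangle_{i<p}$ with $s_i=\langle f_0(0),\dots,f_i(i)\rangle$ form a strategy disjoint from $K$. So the complement of $K$ is approximable, and $K$ is not inductively barred by Prop.~\ref{prop:meet}.

To see that $K$ is barred, fix $\alpha$. Let $e_j$ be the characteristic function of $\{j\}$, and let $t_n$ be the first sequence of greatest length among $\alpha(e_0),\dots,\alpha(e_n)$. Define $g(n)=1-t_n(n)$ if $|t_n|>n$, and $g(n)=0$ otherwise. Now let $s=\alpha(g)$ and $n=|s|-1$, and let $v\prec\alpha$ have first components $g,e_0,\dots,e_n$.

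If $|t_n|\leq n$, then $\alpha(e_i)$ and $\alpha(e_j)$ have the same length for some $i<j\leq n$, and 3) holds with $k=i$. If $|t_n|>n$, then either $s(n)\neq g(n)$ and 1) holds, or $s(n)\neq t_n(n)$ and 2) holds. Thus $v\in K$. In particular, the complement of $K$ has no choice function.
\end{pf}

\textit{Remark:} This proof uses neither unique choice nor extensionality. It is also unaffected if the condition $a\notin\dom(v)$ is removed from the definitions.

\section{The strength of the instances}
\label{sec:strength}

\subsection{Generalised dependent choice with an infinite codomain}

\begin{prop}\label{prop:sub}
Assume $\GDC_{AB}$.
\begin{enumerate}
\item If $C$ injects into $B$, then $\GDC_{AC}$ holds.
\item If $B$ is infinite and $l\in B^*$, there is an injection from $A$ to $B$ with no value in $l$.
\end{enumerate}
\end{prop}

\begin{pf}
For 1), transport the predicate and its strategy along the injection. A choice function for the transported predicate has its values in the image of $C$, as seen on sequences of length one, so it can be transported back.

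For 2), let $v\in T$ mean that no second component of $v$ is in $l$ and that $(a,b),(a',b)\in v$ implies $a=a'$. The sequences whose second components are pairwise distinct and outside $l$ form a strategy included in $\dn T$. A choice function for $T$ is the required injection.
\end{pf}

\begin{theorem}\label{thm:gdc}
For $A$ and $B$ infinite, $\GDC_{AB}$ holds iff $A$ is in bijection with $\N$ and $\DC_B$ holds.
\end{theorem}

\begin{pf}
By Prop.~\ref{prop:nat}, it is enough to derive a bijection from $\GDC_{AB}$. We use Prop.~\ref{prop:sub} repeatedly.

First, $A$ injects into $B$, so $\GDC_{AA}$ holds. Take $a_0\in A$. There is an injection $\sigma:A\to A$ which misses $a_0$, and $n\mapsto\sigma^n(a_0)$ is then an injection of $\N$ into $A$. Hence $\GDC_{A\N}$ holds. So $A$ injects into $\N$, and therefore so does $A^*$. This gives $\GDC_{AA^*}$.

Now let $v\in T$ mean that, for each $(a,s)\in v$, the sequence $s$ has no repetition and ends with $a$, and that any two second components of $v$ are comparable for the prefix order. The simple sequences $\langle(a_i,\langle a_0,\dots,a_i\rangle)\rangle_{i<p}$ form a strategy included in $\dn T$. Let $\alpha$ be a choice function for $T$, and put $r(a)=|\alpha(a)|-1$.

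Comparable sequences of equal length are equal, so $r$ is injective. Given $n$, since $A$ has $n+1$ distinct elements, there is an $a$ with $r(a)\geq n$. Let $a'$ be the element of $\alpha(a)$ at position $n$. The longer of $\alpha(a)$ and $\alpha(a')$ contains $a'$ at positions $n$ and $r(a')$, and has no repetition. So $r(a')=n$, and $r$ is surjective.
\end{pf}

This tells us what a model of the scheme on all discrete domains has to satisfy.

\begin{prop}\label{prop:all}
$\GDC_{AB}$ holds for all discrete $A$ and all $B$ iff $\DC_B$ holds for all $B$ and every discrete type is countable.
\end{prop}

\begin{pf}
From left to right, use Prop.~\ref{prop:nat}, and apply Theorem~\ref{thm:gdc} to $A+\N$ and $\N$. Conversely, by taking first occurrences in an enumeration, we may assume that $A$ is a decidable subset of $\N$. Extend $T$ and its strategy to the domain $\N$ by ignoring the entries outside $A$, answering $b_0$ there. Apply $\GDC_{\N B}$ and restrict the choice function to $A$.
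\end{pf}

\subsection{Generalised bar induction with an infinite codomain}

The dual of injectivity has to be stated positively. A \emph{collision} of a function $\rho$ is a pair $a\neq a'$ with $\rho(a)=\rho(a')$. We call $A$ \emph{weakly countable} if, for every proposition $Q$,
$$\bigl(\forall\rho:A\to\N\;(Q\lor\rho\text{ has a collision})\bigr)\imp Q.$$
Classically, this says that $A$ injects into $\N$.

The next proposition transfers bar induction along a function whose image need not be decidable. We provisionally give the default answer to a query, and backtrack if the query turns out to be in the image. This is in the style of the functional of Berardi, Bezem and Coquand~\cite{BBC} and of Berger's update induction~\cite{Berger}.

\begin{prop}\label{prop:transfer}
Let $A$ be discrete and $\rho:A\to A'$, and assume $\GBI_{A'B}$. If $T$ on $(A\times B)^*$ is barred, then the predicate ``$v\in T$ or $\rho$ has a collision'' is inductively barred. In particular, $\GBI_{A'B}$ implies $\GBI_{AB}$ whenever $A$ injects into $A'$.
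\end{prop}

\begin{pf}
Let $T^\rho$ be the predicate in the statement and $I=I_{T^\rho}$. Write $\rho v$ for the result of applying $\rho$ to the first components of $v$. The predicate $T'=\{w\mid\exists u\in T\,(\rho u\subseteq w)\}$ is barred, as seen by composing with $\rho$. So $\nil\in I_{T'}$.

For $E\in A'^*$, say that $v$ \emph{hits} $E$ if $\rho(a)\in E$ for some $a\in\dom(v)$. We prove by induction on $w\in I_{T'}$ that $v\in I$ holds for all $v$ and $E$ such that:
\begin{itemize}
\item[(a)] each $(a',b)\in w$ satisfies $a'\in E$ or $(a',b)\in\rho v$;
\item[(b)] each $v'\supseteq v$ which hits $E$ is in $I$.
\end{itemize}
The conclusion is the case where $w$, $v$ and $E$ are empty.

Suppose that $\rho u\subseteq w$ with $u\in T$, and apply (a) to each $(a,b)\in u$. If $\rho(a)\in E$, then all the $v\star(a,b')$ hit $E$, so $v\in I$ by (b) and Prop.~\ref{prop:guard}. In the other case, $v$ contains some $(a_1,b)$ with $\rho(a_1)=\rho(a)$. Either this is a collision and $v\in I$, or $(a,b)\in v$. After these finitely many case analyses, we have $v\in I$ or $u\subseteq v$, and the latter also gives $v\in I$.

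Suppose now that the claim holds for all the $w\star(a',b)$, and let $v,E$ satisfy (a) and (b) for $w$. If $v'\supseteq v$ contains some $(a,b)$ with $\rho(a)=a'$, then $v',E$ satisfy (a) and (b) for $w\star(a',b)$, so $v'\in I$. Hence $v$ and $E\star a'$ satisfy (b). They also satisfy (a) for $w\star(a',b_0)$, so $v\in I$.

For the last statement, $A'$ is discrete by Prop.~\ref{prop:discrete}, hence so is $A$, and an injection has no collision.
\end{pf}

Let $\CD_B$ be the constant domain principle
$$\forall b\,(P(b)\lor Q)\;\imp\;(\forall b\,P(b))\lor Q.$$
It follows from $\BIi_B$, applied to the predicate which is $Q$ on $\nil$, $P(b)$ on $\langle b\rangle$ and false elsewhere. See Fujiwara~\cite{Fujiwara} on this non-constructive part of bar induction.

\begin{theorem}\label{thm:gbi}
\begin{enumerate}
\item If $A$ injects into $\N$, then $\BIm_B$ implies $\GBI_{AB}$.
\item If $\N$ injects into $A$ and $B$ maps onto $\N$, then $\GBI_{AB}$ implies that $A$ is discrete, that $A$ is weakly countable and that $\BIm_B$ holds.
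\item Under $\CD_B$, these three conditions imply $\GBI_{AB}$.
\end{enumerate}
\end{theorem}

\begin{pf}
Item 1), and the first and last conditions of 2), follow from Props.~\ref{prop:nat}, \ref{prop:discrete} and~\ref{prop:transfer}.

For weak countability, let $p:B\to\N$ be onto, and assume that for every $\rho:A\to\N$, either $Q$ holds or $\rho$ has a collision. Let $v\in T$ mean that $Q$ holds or that $v$ has entries $(a,b),(a',b')$ with $a\neq a'$ and $p(b)=p(b')$. Then $T$ is barred, hence inductively barred. The sequences whose second components have pairwise distinct images under $p$ form a strategy. By Prop.~\ref{prop:meet}, one of them is in $T$, which gives $Q$.

For 3), let $T$ be barred and $\rho:A\to\N$. By Props.~\ref{prop:nat} and~\ref{prop:transfer}, $T^\rho$ is inductively barred. An induction, using $\CD_B$ at each query, shows that if $v\in I_{T^\rho}$ then $v\in I_T$ or $\rho$ has a collision. We conclude by weak countability, with $\nil\in I_T$ for $Q$.
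\end{pf}

\textit{Remark:} In 2), weak countability cannot be strengthened to the existence of an injection into $\N$, even doubly negated. Consider the Kripke model whose stages are the countably infinite ordinals $\xi$, with $A(\xi)=\xi$. Both $\N$ and $\N^\N$ are constant, so $\CD_\N$ and $\BIm_\N$ hold. The functions from $A$ to $\N$ are the functions from $\omega_1$ to $\N$. At each stage one of them has no collision yet, so $A$ is weakly countable, but each of them eventually has one. Thus $\GBI_{A\N}$ holds in this model, while there is no injection of $A$ into $\N$ and $\GDC_{A\N}$ fails.

\subsection{Finite codomains}

It is suggested in~\cite[Sect.~IV-C]{BH} that finite codomains reduce to $\Bool$. This is so, with a possible change of domain on the choice side.

\begin{theorem}\label{thm:finite}
Let $B$ be finite with $2\leq|B|\leq2^k$.
\begin{enumerate}
\item $\GBI_{AB}$ is equivalent to $\GBI_{A\Bool}$.
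\item $\GDC_{(A\times k)\Bool}$ implies $\GDC_{AB}$, which implies $\GDC_{A\Bool}$. The last two are thus equivalent when $A\times\Bool\cong A$, and also as schemes over all discrete $A$.
\end{enumerate}
\end{theorem}

\begin{pf}
By Prop.~\ref{prop:discrete}, we may assume that $A$ is discrete.

1) For $l\in A^*$, let $\alpha_{|l}$ list the pairs $(a,\alpha(a))$ with $a$ in $l$. For a finite codomain, $T$ is inductively barred iff there is an $l$ with $\alpha_{|l}\in\up T$ for all $\alpha$. From right to left, query the elements of $l$ in turn. From left to right, show by induction that $v\in I_T$ implies $\exists l\,\forall\alpha\,(v@\alpha_{|l}\in\up T)$; at a query $a$, concatenate $\langle a\rangle$ with the lists obtained for the finitely many answers.

In this form, $\GBI$ passes from a finite codomain to its finite images, by pulling $T$ back. It also passes to a product $B_1\times B_2$, by the usual tube argument. Indeed, let $T=\up T$ be barred. Let $v\in T_1$ mean that, for all $\beta:A\to B_2$, the sequence of the $(a,(b,\beta(a)))$ for $(a,b)\in v$ is in $T$. For fixed $\alpha:A\to B_1$, $\GBI_{AB_2}$ gives an $l$ with $(\alpha,\beta)_{|l}\in T$ for all $\beta$, i.e.\ $\alpha_{|l}\in T_1$. So $T_1=\up T_1$ is barred, and $\GBI_{AB_1}$ gives a single $l$ for all $\alpha$ and $\beta$. Finally, $B$ is an image of $\Bool^k$ and $\Bool$ is an image of $B$.

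2) By Prop.~\ref{prop:sub}, it is enough to derive $\GDC_{A\Bool^k}$ from $\GDC_{(A\times k)\Bool}$. Let $X\subseteq\dn T$ be a strategy made of simple sequences. Put $w\in T'$ if there is a $v\in X$ such that, for each $((a,i),c)\in w$, some $(a,b)\in v$ has $b_i=c$. Then $T'=\dn T'$ is a strategy: to answer $(a,i)$, read the answer from $v$, after extending $v$ if $a\notin\dom(v)$. For a choice function $\alpha'$ of $T'$, let $\alpha(a)=(\alpha'(a,i))_{i<k}$. If $u\prec\alpha$, the sequence of all the bits of $u$ is in $T'$, with a witness $v$. As $v$ is simple, $u\subseteq v$, so $u\in T$.
\end{pf}

With classical logic, the two schemes are contrapositives of each other, and every type is finite or infinite. Theorems~\ref{thm:gdc} and~\ref{thm:finite} then classify all the instances, without any axiom of choice. If $A$ is finite or $B$ is a singleton, they are provable, by following the strategy through finitely many arguments. Otherwise, they are equivalent to $\GDC_{A\Bool}$ if $B$ is finite, and to the conjunction of $A\cong\N$ and $\DC_B$ if $B$ is infinite.

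\subsection{Relation to the dual of countable choice}

Weak bar induction $\WBI_B$ is the scheme
$$\forall\alpha\in B^\N\,\exists n\,R(n,\alpha(n))\;\imp\;\exists n\,\forall b\,R(n,b).$$
Such contrapositives of countable choice were studied by Veldman~\cite{Veldman}. It is conjectured in~\cite[Sect.~II-I]{BH} that $\WBI_B$ is intuitionistically equivalent to $\BIi_B$ for countable $B$. We refute this with a topological model. Failures of bar induction in such models go back to Fourman and Hyland~\cite{FH}; our contribution is the validity of $\WBI_\N$ in one of them.

\begin{theorem}\label{thm:wbi}
$\WBI_\N$ does not intuitionistically imply $\BIm_\N$. Hence it implies neither $\BIi_\N$ nor $\GBI_{\N\N}$.
\end{theorem}

\begin{pf}
We reason in ZFC about sheaves on the following space. The points are the non-empty prefix-closed $t\subseteq\N^*$ with no infinite branch. The basic opens are the $U_E=\{t\mid t\cap E=\emptyset\}$ for finite $E\subseteq\N^*$. Opens are closed under taking subtrees, so all the non-empty ones contain $\{\nil\}$ and are connected. Quantifiers over $\N^\N$ therefore range over ordinary sequences.

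Let $u\in T$ have truth value $U_{\{u\}}$. Then $T$ is monotone, and it is barred because the points have no infinite branch. It is also hereditary. Indeed, if $u\in t\in U_E$, choose $b$ with $u\star b\notin E$. Then $t\cup\{u\star b\}$ is in $U_E$ but not in $U_{\{u\star b\}}$, so $t$ is not interior to $\bigcap_bU_{\{u\star b\}}$. Thus $H_T=T$, while $\nil\in T$ has empty truth value. So $\BIm_\N$ fails.

Now let the $R(n,b)$ be opens, and put $G_n=\bigcap_bR(n,b)$, a set closed under subtrees. If the premise of $\WBI_\N$ holds at $t$, there is an $E$ with
$$\textstyle t\in U_E\subseteq\bigcap_\alpha\bigcup_nR(n,\alpha(n))=\bigcup_nG_n.$$
We must show that some $G_n$ is a neighbourhood of $t$. Suppose not. Choose finite sets $E\subseteq E_0\subseteq E_1\subseteq\cdots$ with union $\N^*\setminus t$, and points $t_n\in U_{E_n}\setminus G_n$. Let $t^*=\bigcup_nt_n$.

An infinite branch of $t^*$ would have a prefix outside $t$, hence in some $E_m$. It would then lie in $t_0\cup\dots\cup t_{m-1}$, hence in one of these trees, which is impossible. So $t^*$ is a point of $U_E$, and $t^*\in G_n$ for some $n$. But then its subtree $t_n$ is in $G_n$, a contradiction.
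\end{pf}

\section{Consistency on all discrete domains}
\label{sec:model}

By Prop.~\ref{prop:all} and Theorem~\ref{thm:gbi}, we need a topos with dependent choice and monotone bar induction in which discrete types are countable. We first isolate what we use from realisability, and then build the topos from these principles alone.

\subsection{Three principles of number realisability}

We use McCarty's realisability model $\VK$ of the intuitionistic set theory IZF, built in ZFC~\cite{McC84,Rathjen}. Its elements are sets of pairs $(r,m)$, with $r\in\N$ and $m\in\VK$. Unbounded quantifiers are realised uniformly. A number $e$ realises $\forall x\in M\,\varphi(x)$ when $e\cdot r$ realises $\varphi(m)$ for all $(r,m)\in M$. It realises $\exists x\in M\,\varphi(x)$ when it codes an $r$ and a realiser of $\varphi(m)$, for some $(r,m)\in M$. The set of natural numbers consists of the pairs $(n,\bar n)$, where $\bar n=\bar k$ is realised only if $n=k$.

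A \emph{tight apartness} is an irreflexive symmetric relation $\ap$ such that $x\ap y$ implies $x\ap z\lor z\ap y$, and $\neg(x\ap y)$ implies $x=y$.

\begin{prop}\label{prop:real}
The following hold in $\VK$:
\begin{enumerate}
\item dependent choice;
\item every set with a tight apartness is subcountable;
\item for all sets $P\subseteq M$, there is a subcountable $M'\subseteq M$ which is inhabited if $M$ is, and such that $M'\subseteq P$ implies $M\subseteq P$.
\end{enumerate}
\end{prop}

Item 1) is in~\cite{McC84,Rathjen}. Item 2) is due to McCarty~\cite{McC86}, and we recall its proof. Item 3) is a subcountable variant of the blurred drinker paradoxes of Kirst and Zeng~\cite{KZ}.

\smallskip
\begin{pf}
Suppose that a realiser of $m=m'$ can be computed from $r$ whenever $(r,m),(r,m')\in M$. Then $M$ is realised to be subcountable, by the function $\{(r,\langle\bar r,m\rangle)\mid(r,m)\in M\}$, where $\langle\cdot,\cdot\rangle$ is the internal pairing.

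For 2), let $(r,m),(r,m')\in M$. From a realiser of $m\ap m'$, we would get a single realiser of $m\ap z\lor z\ap m'$ valid for both $z=m$ and $z=m'$. Whichever side it selects, this contradicts irreflexivity. So $0$ realises $\neg(m\ap m')$, and tightness computes a realiser of $m=m'$.

For 3), let $D$ be the set of the codes $d=\langle e,r\rangle$ such that $(r,m)\in M$ for some $m$. For each $d\in D$, choose $m_d$ with $(r,m_d)\in M$ in such a way that, \emph{if possible}, $e\cdot d$ is undefined or does not realise $m_d\in P$. Let $M'=\{(d,m_d)\mid d\in D\}$. It is subcountable by the first paragraph. The maps $\langle e,r\rangle\mapsto r$ and $r\mapsto\langle0,r\rangle$ give realisers of $M'\subseteq M$ and of the preservation of inhabitation.

Suppose that $e$ realises $M'\subseteq P$. For $d=\langle e,r\rangle\in D$, the number $e\cdot d$ realises $m_d\in P$. By the choice of $m_d$, it then realises $m\in P$ for \emph{all} $(r,m)\in M$. So $r\mapsto e\cdot\langle e,r\rangle$ realises $M\subseteq P$. None of these realisers depends on $M$ or $P$.
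\end{pf}

Until Theorem~\ref{thm:main}, we reason in IZF with these three principles. We use 3) in the following form.

\begin{prop}\label{prop:sample}
For subsets $(P_i)_{i\in\N}$ of a set $M$, there is a subcountable $M'\subseteq M$ such that, for all $i$, $M'$ meets $P_i$ if $P_i$ is inhabited, and $M'\subseteq P_i$ implies $M\subseteq P_i$.
\end{prop}

\begin{pf}
Apply 3) to each $P_i\subseteq M$ and to each $P_i\subseteq P_i$. Choose the resulting sets and their enumerations by countable choice, and take the union.
\end{pf}

\subsection{A site of open maps}

We write $\Op(X)$ for the frame of opens of a locale $X$. A map $f:Y\to X$ is given by a frame homomorphism $f^*$, with right adjoint $f_*$. It is \emph{open} if $f^*$ has a left adjoint $f_!$ such that $f_!(V\land f^*U)=f_!V\land U$. In that case $f^*$ preserves all meets and implication, $f_!1$ is the \emph{image} of $f$, and $f$ is a surjection iff $f_!1=1$.

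A locale is \emph{overt} if its map to the one-point locale is open. The left adjoint is then a predicate $\Pos$ on opens which turns joins into existential quantifications, and $\neg\Pos(V)$ implies $V=0$. We rely on the following standard constructive facts~\cite{JT,Moerdijk,Elephant}.
\begin{itemize}
\item[(L1)] The pullback of an open map $f$ along a map $g$ is open, with image $g^*f_!1$. The opens $V\times_XV'$, for $V$ and $V'$ ranging over bases of $Y$ and $Y'$, form a base of $Y\times_XY'$.
\item[(L2)] The opens of the limit of a sequence $g_n:Y_{n+1}\to Y_n$ are the sequences $W=(W_n)$ with $W_n=g_{n*}W_{n+1}$. The projections $p_n$ satisfy $p_{n*}W=W_n$, and the $p_n^*V$ form a base. If the $g_n$ are open surjections, so are the $p_n$.
\item[(L3)] Locales in the topos of sheaves on $X$ correspond to locales over $X$. Under this correspondence, overt locales with $\Pos(1)$ correspond to open surjections.
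\item[(L4)] In any topos, let $P$ be an inhabited preorder with a family of dense downward closed subsets. The locale of the filters $F$ on $P$ meeting all of them is overt, satisfies $\Pos(1)$, and has the opens ``$p\in F$'' as a base.
\end{itemize}

Call \emph{small} an overt locale equipped with a base $(U_i)_{i\in I}$, where $I\subseteq\N$. Its frame is isomorphic to a set of subsets of $\N$, so small locales form a set up to isomorphism. Let $\Site$ be the category of small locales and \emph{open} maps.

Small locales are closed under open sublocales and under coproducts indexed by subsets of $\N$. By (L1) and (L2), they are also closed under forming $Y\times_XY'$ for two open maps, and under limits of sequences of open surjections. These constructions are meant in the category of all locales, and their projections are in $\Site$.

A sieve on $X$ \emph{covers} if the images of its members have join $1$. This is stable under restriction by (L1), and transitive because $f_!$ preserves joins. Let $\Topos$ be the topos of sheaves for this topology. It is non-degenerate, since the empty sieve does not cover the one-point locale. A type with parameters at a stage $X$ is a sheaf on $\Site/X$. We always work at an arbitrary stage, so that parameters are accounted for.

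\begin{prop}\label{prop:sem}
The truth values of $\Topos$ at stage $X$ are the opens of $X$, and restriction along $f$ is $f^*$. Connectives and quantifiers over $\N$ are computed in $\Op(X)$, as for sheaves on $X$. For any type $B$ at stage $X$,
$$\val{\exists x\,\varphi(x)}=\bigvee g_!\val{\varphi(b)},\qquad\val{\forall x\,\varphi(x)}=\bigwedge g_*\val{\varphi(b)},$$
where $(g,b)$ ranges over the $g:Y\to X$ in $\Site$ and $b\in B(Y)$.
\end{prop}

\begin{pf}
Let $S$ be a closed sieve on $X$, and let $U$ be the join of the images of its members. If $f_!1\leq U$, then the restriction of $S$ along $f$ covers by (L1), so $f\in S$. Closed sieves thus correspond to opens, compatibly with order and restriction. The two formulas are the clauses of sheaf semantics, rewritten with the adjunctions. The rest follows because natural numbers are locally numerals and $f^*$ preserves joins, meets and implication.
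\end{pf}

\subsection{Dependent choice and bar induction}

Both principles come from the fact that one element, over a suitable cover, is enough to evaluate a quantifier.

\begin{prop}\label{prop:witness}
Let $B$ be a type with an element $b_0$ at stage $X$, and let $\varphi$ be a predicate on $B$. There are an open surjection $g:Y\to X$ in $\Site$ and $b\in B(Y)$ such that
$$\val{\exists x\,\varphi(x)}=g_!\val{\varphi(b)},\qquad\val{\forall x\,\varphi(x)}=g_*\val{\varphi(b)}.$$
\end{prop}

\begin{pf}
Let $M$ be the set of the pairs $(g,b)$ of Prop.~\ref{prop:sem}. Apply Prop.~\ref{prop:sample} to the subsets of $M$ defined, for $i\in\N$, by
$$i\in I\land U_i\leq g_!\val{\varphi(b)}\quad\text{and}\quad i\in I\imp U_i\leq g_*\val{\varphi(b)}.$$
Since the $U_i$ form a base, the join and the meet of Prop.~\ref{prop:sem} are unchanged when restricted to the resulting $M'$. Add $(\mathit{id},b_0)$ to $M'$, and enumerate it as $(g_j:Y_j\to X,\,b_j)_{j\in J}$ with $J\subseteq\N$. Let $Y$ be the coproduct of the $Y_j$. The $g_j$ give an open surjection $g$, and the $b_j$ glue to an element $b$. On an open $(W_j)_j$ of $Y$, the maps $g_!$ and $g_*$ take the values $\bigvee_jg_{j!}W_j$ and $\bigwedge_jg_{j*}W_j$.
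\end{pf}

\begin{prop}\label{prop:dcbi}
$\Topos$ validates $\DC_B$ and $\BIm_B$ for all inhabited types $B$.
\end{prop}

\begin{pf}
Passing to a cover, we may assume that $B$ has an element at the current stage $Y_0$. In both cases we build, by dependent choice, open surjections $g_n:Y_{n+1}\to Y_n$ and sequences $u_n\in B^*(Y_n)$, with $u_0=\nil$ and $u_{n+1}=u_n\star b_{n+1}$. We leave restrictions implicit. By (L2), the limit $Y_\infty$ is a small locale which covers $Y_0$. At that stage, the $b_{n+1}$ form a sequence $\alpha\in B^\N$ with prefixes $u_n$.

Let $S$ be a spread, and suppose that $\val{u_n\in S}=1$. Prop.~\ref{prop:witness} gives $g$ and $b$ with $g_!\val{u_n\star b\in S}=1$. Take for $Y_{n+1}$ the open $\val{u_n\star b\in S}$, with the restrictions of $g$ and $b$. In the limit, all the prefixes of $\alpha$ are in $S$.

Let now $T$ be monotone and barred. Unfolding the fixpoint $H_T$ once shows that $u\in H_T$ is equivalent to $\forall x\,(u\star x\in H_T)$. Choose $g_n$ and $b_{n+1}$ by applying Prop.~\ref{prop:witness} to $u_n\star x\in H_T$. The opens $W_n=\val{u_n\in H_T}$ then satisfy $W_n=g_{n*}W_{n+1}$. By (L2), they form an open $W$ of $Y_\infty$, and $p_n^*W_n\leq W$ for all $n$. Since $T$ is barred,
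$$\textstyle 1=\bigvee_n\val{\alpha_{|n}\in T}\leq\bigvee_np_n^*W_n\leq W.$$
Hence $W_0=p_{0*}W=1$, that is, $\nil\in H_T$.
\end{pf}

\subsection{Discrete types are countable}

We first show that a discrete type acquires no new elements at later stages. The difficulty is that the diagonal $Y\to Y\times_XY$ need not be open, so that elements cannot be restricted along it.

\begin{prop}\label{prop:descent}
Let $A$ be discrete at stage $X$, let $f:Y\to X$ be in $\Site$, and let $a\in A(Y)$. Then $Y$ is covered by opens $V$ on which $a$ is the restriction of an element of $A(f_!V)$.
\end{prop}

\begin{pf}
Let $P=Y\times_XY$, with projections $\pi_1,\pi_2$ and diagonal $\delta$. Put $W=\val{\pi_1^*a=\pi_2^*a}$. We first prove that $\delta^*W=1$.

Let $Z$ be the locale whose opens are the triples
$$(V,V',O)\in\Op(Y)\times\Op(Y)\times\Op(P)$$
such that $V\leq V'$ and $V\leq\delta^*O$. Joins and finite meets are componentwise. Define $q_1,q_2:Z\to Y$ by $q_k^*V=(V,V,\pi_k^*V)$. These maps are open, with $q_{k!}(V,V',O)=V'\lor\pi_{k!}O$, and $fq_1=fq_2$. In particular, $Z$ is overt. If $(V_i)$ is the base of $Y$, then the triples
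$$(0,V_i,0),\quad(0,0,V_i\times_XV_j),\quad(V_i,V_i,V_i\times_XV_i)$$
form a base of $Z$. So $Z$ is small.

The opens $(0,1,0)$ and $(0,0,1)$ of $Z$ are copies of $Y$ and $P$, on which $q_k$ is the identity and $\pi_k$ respectively. Therefore $\val{q_1^*a=q_2^*a}$ has the form $(V,1,W)$. As $A$ is discrete, this open has a complement. The second component of the complement is $0$, hence so is the first. Thus $V=1$, and $\delta^*W=1$.

By (L1), $\delta^*W$ is the join of the $V_i\land V_j$ with $V_i\times_XV_j\leq W$. So $Y$ is covered by opens $V$ such that $V\times_XV\leq W$. Fix such a $V$. We check that $a$ is a matching family for the cover $V\to f_!V$.

Let $h,h':Y'\to V$ be in $\Site$ with $fh=fh'$. Let $q$ and $r$ be the projections of $Y'\times_XV$ to $Y'$ and $V$. The maps $(hq,r)$ and $(h'q,r)$ into $V\times_XV$ are pullbacks of $h$ and $h'$, so they are open. Restricting $\pi_1^*a=\pi_2^*a$ along them gives $q^*h^*a=r^*a=q^*h'^*a$. By (L1), $q$ is a cover, so $h^*a=h'^*a$. The sheaf condition now gives the required element.
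\end{pf}

\begin{prop}\label{prop:subc}
In $\Topos$, every discrete type is subcountable.
\end{prop}

\begin{pf}
Let $A$ be discrete at stage $X$, with base $(U_i)_{i\in I}$. Let $M$ be the set of the pairs $(i,a)$ with $i\in I$ and $a\in A(U_i)$. Put $(i,a)\ap(j,a')$ if $i\neq j$, or if $i=j$ and $\Pos(\val{a\neq a'})$.

This is irreflexive and symmetric. By discreteness, we have $\val{a\neq a'}\leq\val{a\neq a''}\lor\val{a''\neq a'}$, and $\Pos$ turns this join into a disjunction. Finally, $\neg\Pos(\val{a\neq a'})$ gives $\val{a\neq a'}=0$, hence $\val{a=a'}=1$, hence $a=a'$. So $\ap$ is a tight apartness.

By Prop.~\ref{prop:real}, $M$ can be enumerated as $(i_k,a_k)_{k\in J}$ with $J\subseteq\N$. At stage $X$, define a subset $D$ of $\N$ by $\val{k\in D}=\bigvee\{U_{i_k}\mid k\in J\}$. Sending $k$ to $a_k$ defines a function from $D$ to $A$. By Prop.~\ref{prop:descent}, every element of $A$ at any later stage is locally a restriction of some $a_k$. So this function is surjective.
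\end{pf}

\begin{prop}\label{prop:enum}
In $\Topos$, every subset of $\N$ is countable.
\end{prop}

\begin{pf}
A subset $D$ of $\N$ at stage $X$ is a sequence of opens of $X$, hence also a subset of $\N$ in the topos of sheaves on $X$. In that topos, let $P$ consist of the $s\in\N^*$ each of whose entries is $0$ or is $k+1$ for some $k\in D$, with longer sequences below their prefixes. The following subsets are dense and downward closed: $\{s\mid|s|\geq n\}$ for $n\in\N$, and $\{s\mid k+1\text{ occurs in }s\}$ for $k\in D$.

By (L3) and (L4), there is an open surjection $g:Y\to X$ carrying a generic filter $F$ which meets these subsets. The opens $g^*U_i\land\val{s\in F}$ form a base of $Y$, so $Y$ is small. The properties of $F$ are arithmetical in $F$ and $D$. By Prop.~\ref{prop:sem}, they also hold in $\Topos$ at stage $Y$. There, the union of $F$ is a sequence $e$ such that $k\in D$ iff $\exists n\,(e(n)=k+1)$. Since $g$ is a cover, $D$ is countable at stage $X$.
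\end{pf}

We can now conclude.

\begin{theorem}\label{thm:main}
If ZFC is consistent, then intuitionistic higher-order arithmetic is consistent with all of the following, for all types $A$ and all inhabited types $B$, possibly depending on parameters:
\begin{enumerate}
\item $\DC_B$ and $\BIm_B$;
\item if $A$ is discrete, then $A$ is countable;
\item $\GDC_{AB}$ iff $A$ is discrete iff $\GBI_{AB}$.
\end{enumerate}
\end{theorem}

\begin{pf}
Interpret the metatheory in the non-degenerate topos $\Topos$, constructed inside $\VK$. Item 1) is Prop.~\ref{prop:dcbi}. Item 2) follows from Props.~\ref{prop:subc} and~\ref{prop:enum}. A discrete countable type injects into $\N$, by taking first occurrences. So for discrete $A$, Prop.~\ref{prop:all} gives $\GDC_{AB}$ and Theorem~\ref{thm:gbi} gives $\GBI_{AB}$. The converses are Prop.~\ref{prop:discrete}.
\end{pf}

By Prop.~\ref{prop:discrete}, no model validates either scheme on a larger range. Some features of $\Topos$ are also unavoidable. In any model of 3), the type $\Bool^\N$ is not discrete, by Theorem~\ref{thm:cantor}, so excluded middle fails. All subsets of $\N$ are countable, by Prop.~\ref{prop:all}, so Markov's principle fails too, by the observation of Bauer and Swan~\cite{BS}.

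\section{Further questions}
\label{sec:questions}

Two side conditions remain. We do not know whether $\CD_B$ can be removed from item 3) of Theorem~\ref{thm:gbi}. Without it, we have only shown that, in the presence of $\BIm_B$ and for the infinite types considered there, $\GBI_{AB}$ lies between the existence of an injection of $A$ into $\N$ and the weak countability of a discrete $A$. We also do not know whether $\GDC_{A\Bool}$ intuitionistically implies $\GDC_{AB}$ for finite $B$ and the \emph{same} arbitrary domain $A$.

Finally, the proof of Theorem~\ref{thm:main} is semantic, and Prop.~\ref{prop:real} uses classical choice in the ambient set theory. It would be interesting to have a direct computational interpretation of $\GDC$ and $\GBI$ on discrete domains, suitable for a type theory without unique choice.

\end{document}
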